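\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\NPT}{\mathrm{NPT}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\clone}{\mathrm{clone}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\High}{\mathrm{High}}
\newcommand{\trans}[1]{\mathrel{\vdash^{#1}}}
\newcommand{\jump}{\curvearrowright}

\title{First-Order Logic on Nested Pushdown Trees via Locality}
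\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kartzow proved that first-order model checking is decidable on nested
pushdown trees of levels $1$ and $2$. We give a short proof that works on
every level. No edge of a nested pushdown tree changes the width of the
stack by more than one, so a neighbourhood of fixed radius involves only
boundedly many widths. Within such a range, the jump edges can be recovered
from a bounded counter. Gaifman's theorem then reduces the problem to
monadic second-order logic on ordinary higher-order pushdown trees. In an
independent section we also give a compact proof of Kartzow's $2$-EXPSPACE
bound for level $1$.
\end{abstract}

\section{Introduction}

The tree of runs of a pushdown system is a standard model of a recursive
program. Its monadic second-order (MSO) theory is decidable, and this
remains true for higher-order pushdown systems, whose stacks are nested
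\cite{KNU02,Caucal02,CW03}. In general, however, MSO cannot match a call
with its returns. Alur et al.\ \cite{ACM06} therefore added \emph{jump
edges} from each push to the corresponding pops. They showed that the
resulting \emph{nested pushdown trees} admit $\mu$-calculus model checking
but may have undecidable MSO theories.

Kartzow \cite{Kartzow09} showed that first-order (FO) model checking on
these structures is in $2$-EXPSPACE, by pumping and a Gaifman-style argument
for graphs of small diameter. He then defined nested pushdown trees of every
level $n$ ($n$-NPT) and proved decidability for $n=2$
\cite{KartzowThesis,Kartzow12}. That proof constructs a restricted strategy
in the Ehrenfeucht--Fra\"iss\'e game. It counts loops and returns, shrinks
runs in several ways, and uses families of equivalences on words, on stacks
and on tuples of runs. The levels $n\geq 3$ were left open, and we know of
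no later solution.

In this paper we prove the following theorem without any of this machinery.

\begin{theorem}\label{thm:main}
There is an algorithm that, given $n\geq1$, a pushdown system $\cN$ of level
$n$ and an FO sentence $\varphi$, decides whether
$\NPT(\cN)\models\varphi$.
\end{theorem}

Ordinary locality arguments are set aside in \cite{Kartzow12} because jump
edges make distances small. A neighbourhood may indeed be the whole
structure. Our observation is that a neighbourhood, however large, involves
only a bounded range of stack widths, and that this suffices to eliminate
its jump edges. The proof quotes two classical results: Gaifman's theorem
and the decidability of MSO on higher-order pushdown trees \emph{without}
jump edges. Combining Gaifman's theorem with an MSO algorithm for
neighbourhoods is the method of Frick and Grohe \cite{FG01} for finite
structures. Cutting a graph into bands of consecutive layers goes back to
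Baker \cite{Baker94}.

Like Kartzow's proof for level $2$, this argument gives no elementary
complexity bound. In order to cover his result in full, we also reprove his
bound for level $1$.

\begin{theorem}[Kartzow \cite{Kartzow09,Kartzow12}]\label{thm:one}
FO model checking on $1$-NPT is solvable by an alternating Turing machine in
doubly exponential time, with a number of alternations linear in the length
of the formula. In particular, it is in $2$-EXPSPACE.
\end{theorem}

\paragraph{Outline}
Section~\ref{sec:prelim} states the two results that we quote.
Section~\ref{sec:npt} defines nested pushdown trees and explains the plan.
Sections~\ref{sec:windows} and~\ref{sec:algorithm} prove
Theorem~\ref{thm:main}. Section~\ref{sec:one}, which is independent of these
two sections, proves Theorem~\ref{thm:one}. We close with open problems in
Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

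\subsection{Locality of First-Order Logic}

Our structures have finitely many relations, all unary or binary. Two
elements are \emph{adjacent} if some binary relation holds between them, in
either direction. We write $\dist$ for the distance in this graph and
$N_r(x)$ for the set of elements at distance at most $r$ from $x$. A formula
$\theta(x)$ is \emph{$r$-local} if all its quantifiers are relativised to
$N_r(x)$. Its truth value at $x$ is then the same in every induced
substructure that contains $N_r(x)$.

\begin{theorem}[Gaifman \cite{Gaifman82}]\label{thm:gaifman}
From an FO sentence one can compute a Boolean combination of sentences of
the form
\begin{equation}\label{eq:basic}
  \exists x_1\dots\exists x_k\Bigl(\bigwedge_{i<j}\dist(x_i,x_j)>2r
  \ \wedge\ \bigwedge_i\theta(x_i)\Bigr),
  \qquad\theta\text{ $r$-local},
\end{equation}
that is equivalent to it on all structures, finite or infinite.
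\end{theorem}

\subsection{Higher-Order Pushdown Systems}

We use the model of \cite{Kartzow12}. Let $\Sigma$ be a finite alphabet with
a bottom symbol $\bot$. A \emph{$0$-stack} is a letter, and an
\emph{$(i+1)$-stack} is a nonempty finite sequence of $i$-stacks, called its
\emph{entries}. The last entry is the topmost one. The \emph{width} of an
$n$-stack is the number of its entries. There are three kinds of operations
on $n$-stacks.
\begin{itemize}
\item $\push_\sigma$, for $\sigma\neq\bot$, appends $\sigma$ to the topmost
  $1$-stack.
\item $\clone_j$, for $2\leq j\leq n$, duplicates the last entry of the
  topmost $j$-stack.
\item $\pop_j$, for $1\leq j\leq n$, deletes the last entry of the topmost
  $j$-stack. It is undefined if that is the only entry.
\end{itemize}

A \emph{pushdown system of level $n$} ($n$-PS) is a tuple
$\cN=(Q,\Sigma,\Delta,q_0)$ with a finite set $Q$ of states, $q_0\in Q$, and
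a finite set $\Delta$ of transitions. A transition $(q,\sigma,q',\op)$
applies in state $q$ if the topmost letter is $\sigma$ and $\op$ is defined.
It performs $\op$ and enters state $q'$. Initially the state is $q_0$ and
the stack contains just the letter $\bot$.

The \emph{tree} $\fT(\cN)$ has as its \emph{nodes} the runs from the initial
configuration, written as words over $\Delta$. It has an edge
$x\trans{\delta}x\delta$ whenever $x\delta$ is a node. We write
$\varepsilon$ for the root, $\preceq$ for the ancestor order and $\len(x)$
for the length of $x$. The state, the stack and the \emph{width} $|x|$ of a
node $x$ are those of its last configuration.

\begin{theorem}[\cite{Caucal02,CW03}; see also \cite{KNU02}]\label{thm:mso}
Given $n$, an $n$-PS $\cN$ and an MSO sentence $\psi$, one can decide
whether $\fT(\cN)\models\psi$.
\end{theorem}

In the terminology of those papers, $\fT(\cN)$ is the unfolding of a
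higher-order pushdown graph and so belongs, effectively, to the Caucal
hierarchy.

\section{Nested Pushdown Trees}\label{sec:npt}

A transition of an $n$-PS is a \emph{call} if it increases the width, that
is, if it performs $\clone_n$ (for $n\geq2$) or some $\push_\sigma$ (for
$n=1$). It is a \emph{return} if it performs $\pop_n$. All other transitions
preserve the width.

\begin{definition}[\cite{ACM06,Kartzow12}]
The \emph{nested pushdown tree} $\NPT(\cN)$ is the expansion of $\fT(\cN)$
by the following relation $\jump$. We have $x\jump y$ if $y$ extends $x$ by
a run that begins with a call, ends with a return, and comes back to the
stack of $x$ for the first time in its last step.
\end{definition}

After a call from $x$, the first $|x|$ entries of the stack are untouched
for as long as the width exceeds $|x|$. Hence the jump edges are determined
by the widths:
\begin{equation}\label{eq:jump}
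  x\jump y\quad\text{iff}\quad
  \begin{array}{l}
    |x|=|y|,\text{ there is a node $z$ with }x\prec z\prec y,\\
    \text{and every such $z$ satisfies }|z|>|x|.
  \end{array}
\end{equation}
In particular, the widths of adjacent nodes differ by at most one, whence
\begin{equation}\label{eq:lip}
  \bigl|\,|x|-|y|\,\bigr|\leq\dist(x,y)
  \qquad\text{for all nodes $x,y$ of }\NPT(\cN).
\end{equation}

\subsection{Towards Model Checking on Level $n$ NPT}

We have to evaluate sentences of the form \eqref{eq:basic}, and we use
inequality \eqref{eq:lip} twice. First, it confines $N_r(x)$ to $2r+1$
consecutive widths. A pushdown system can keep track of its position in such
a range, and then \eqref{eq:jump} becomes an MSO definition. This lets us
evaluate local formulas. Second, it shows that nodes of very different
widths are far apart. So either $\theta$ holds at nodes of unbounded width,
in which case \eqref{eq:basic} is true, or all candidates for
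$x_1,\dots,x_k$ lie in one bounded range of widths.

From now on, $\cN$ is an $n$-PS and $\fN:=\NPT(\cN)$.

\section{Windows}\label{sec:windows}

\subsection{Definition and a Basic Observation}

\begin{definition}
The \emph{cone} of a node $u$ is
\[
  C(u):=\{x\succeq u: |z|\geq|u|\text{ for all }u\preceq z\preceq x\}.
\]
The \emph{relative width} of $x\in C(u)$ is $|x|_u:=|x|-|u|+1$. For
$m\geq1$, the \emph{window} $\fW_m(u)$ is the substructure of $\fN$ induced
by $\{x\in C(u):|x|_u\leq m\}$, expanded by the predicates
$P_i:=\{x:|x|_u=i\}$ for $1\leq i\leq m$. A \emph{call node} is a node whose
last transition is a call.
\end{definition}

Note that $\fW_m(\varepsilon)$ consists of all nodes of width at most $m$.
The windows at call nodes capture neighbourhoods of arbitrarily large width.

\begin{lemma}\label{lem:ball}
Let $x$ be a node and $r\geq0$.
\begin{enumerate}
\item[(a)] If $|x|>r+1$, there is a call node $u$ with $x\in C(u)$ and
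  $|x|_u=r+1$.
\item[(b)] For every such $u$ and every $m\geq2r+1$, the window $\fW_m(u)$
  contains $N_r(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the last ancestor of $x$ of width less than $|x|-r$, and let $u$ be
its child on the path to $x$.

(b) Delete from the tree $\fT(\cN)$ all nodes of width less than $|u|$. The
parent of $u$ is among them, so $C(u)$ is a connected component of the
remaining forest. By \eqref{eq:jump}, if the two ends of a jump edge remain,
then so does the tree path between them. Thus no edge of $\fN$ joins two
components. By \eqref{eq:lip}, all nodes of $N_r(x)$ have width between
$|u|$ and $|u|+2r$. Since $N_r(x)$ is connected and contains $x$, it lies in
$C(u)$, and hence in $\fW_m(u)$.
\end{proof}

\subsection{Interpreting Windows in a Pushdown Tree}

\begin{proposition}\label{prop:windows}
Given $\cN$, $m\geq1$ and an FO sentence $\psi$, one can decide
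\begin{enumerate}
\item[(a)] whether $\fW_m(\varepsilon)\models\psi$, and
\item[(b)] whether $\fW_m(u)\models\psi$ for some call node $u$ with
  $|u|>m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build an $n$-PS $\cN_m$ that simulates $\cN$ and counts the relative
width up to $m+1$. It has new letters $\#_1,\dots,\#_{m+1}$, called
\emph{markers}. Its \emph{main states} are the pairs $(q,i)$ of a state
$q\in Q$ and a \emph{counter} $1\leq i\leq m+1$, and it starts in $(q_0,1)$.
It passes from one main state to the next by \emph{moves}, each consisting
of at most three transitions through auxiliary states of its own. For
$\delta=(q,\sigma,q',\op)\in\Delta$, the \emph{$\delta$-move} starts in a
state $(q,i)$ with topmost letter $\sigma$ and acts as follows.
\begin{itemize}
\item If $\delta$ is a call, push $\#_i$ and apply $\op$. If $n\geq2$,
  remove the new copy of $\#_i$ by $\pop_1$. Enter $(q',\min(i+1,m+1))$.
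\item If $\delta$ is a return, the move exists only for $i>1$. Apply
  $\pop_n$, read the exposed marker $\#_j$, remove it by $\pop_1$, and enter
  $(q',j)$.
\item Otherwise, apply $\op$ and enter $(q',i)$.
\end{itemize}
In addition, a \emph{reset} move leads from any $(q,i)$ to $(q,1)$ and
leaves the stack as it is (it pushes a marker and pops it again).

Call a node of $\fT(\cN_m)$ \emph{main} if its state is main, and a
\emph{start node} if it is the root or has just completed a reset. For a
main node $b$, let $\hat b\in\Delta^*$ list its moves other than resets. Let
$a$ be the last start node with $a\preceq b$, and let $u:=\hat a$. The
following statements hold at the root and are preserved by each move.
\begin{itemize}
\item $\hat b\in C(u)$, and $b$ is in state $(q,\min(|\hat b|_u,m+1))$,
  where $q$ is the state of $\hat b$.
\item The stack of $b$ is that of $\hat b$ with one marker placed on top of
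  each entry but the last. For $|u|\leq j<|\hat b|$, the marker on the
  $j$-th entry has index $\min(j-|u|+1,m+1)$.
\end{itemize}
In particular, returns are blocked exactly at relative width $1$. So the
$\delta$-move is possible from $b$ if and only if $\hat b\delta\in C(u)$,
and then its result is unique. Hence $b\mapsto\hat b$ is a bijection from
the set $D(a)$ of main nodes reached from $a$ without a further reset onto
the cone $C(u)$.

Under this bijection, $\fW_m(u)$ has the following description. Its universe
consists of the nodes of $D(a)$ with counter at most $m$. The predicate
$P_i$ says that the counter is $i$, and $\trans{\delta}$ is the
$\delta$-move. By \eqref{eq:jump}, there is a jump edge from $b$ to $b'$ if
and only if both have the same counter $i$, there is a main node $z$ with
$b\prec z\prec b'$, and every such $z$ has counter greater than $i$. Cutting
off the counter at $m+1$ does no harm here because $i\leq m$.

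The ancestor order, the states and the moves are MSO-definable in
$\fT(\cN_m)$. So this description is an MSO interpretation with parameter
$a$. It translates $\psi$ into an MSO formula $\psi^*(a)$ that holds at a
start node $a$ if and only if $\fW_m(\hat a)\models\psi$. Question~(a) asks
whether $\psi^*$ holds at the root. Before the first reset the counter of
$b$ is $\min(|\hat b|,m+1)$. Thus question~(b) asks whether $\psi^*$ holds
at the end of some first reset that directly follows a call move ending with
counter $m+1$. Both are MSO properties of $\fT(\cN_m)$, and
Theorem~\ref{thm:mso} decides them.
\end{proof}

\section{FO Model Checking Algorithm for Level $n$ Nested Pushdown Trees}
\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gaifman}, it suffices to evaluate a sentence of the form
\eqref{eq:basic} in $\fN$. Call a node \emph{good} if it satisfies $\theta$.
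For $h\geq3r+1$, consider the following statements.
\begin{description}
\item[$\Low(h)$:] There are $k$ good nodes of width at most $h$ with
  pairwise distances greater than $2r$.
\item[$\High(h)$:] There is a good node of width greater than $h$.
\end{description}

Both are decidable. By \eqref{eq:lip}, the window $\fW_{h+2r}(\varepsilon)$
contains $N_{2r}(x)$ whenever $|x|\leq h$. So $\Low(h)$ holds if and only if
this window satisfies \eqref{eq:basic} with $x_1,\dots,x_k$ restricted to
$P_1\cup\dots\cup P_h$, and Proposition~\ref{prop:windows}(a) applies. Now
let $m:=h-r\geq2r+1$. By Lemma~\ref{lem:ball}, $\High(h)$ holds if and only
if
\[
  \fW_m(u)\models\exists x\,\bigl(P_{r+1}(x)\wedge\theta(x)\bigr)
  \quad\text{for some call node $u$ with }|u|>m,
\]
and Proposition~\ref{prop:windows}(b) applies.

The algorithm tries $h=3r+1,3r+2,\dots$ in turn. If $\Low(h)$ holds, it
accepts. If both $\Low(h)$ and $\High(h)$ fail, it rejects. Either answer is
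clearly correct.

It remains to show termination. If the widths of the good nodes are bounded,
then $\High(h)$ fails for some $h$. Otherwise there are $k$ good nodes whose
widths differ pairwise by more than $2r$. By \eqref{eq:lip} their pairwise
distances exceed $2r$, so $\Low(h)$ holds for some $h$.
\end{proof}

\begin{remark}
Computable bounds on the length of witnesses, which are the means of proof
in \cite{Kartzow12}, now come as a consequence. Every node is FO-definable
by its path from the root. So for each of the finitely many parameter tuples
up to a given length, we can decide whether a given formula has a witness
and, if so, search for one.
\end{remark}

\section{Complexity on Level 1}\label{sec:one}

For Theorem~\ref{thm:one} we bound the length of witnesses directly, in the
manner of Ferrante and Rackoff \cite{FR79}. The argument is a condensed form
of Kartzow's method of relevant ancestors \cite{Kartzow12}. In particular,
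Lemmas~\ref{lem:triangle} and~\ref{lem:chain} are variants of lemmas of his.
We give all proofs.

Let $n=1$. We give the root an auxiliary parent $\circ$ with empty stack,
from which a new transition pushes $\bot$. The \emph{label} of a node
consists of its last transition and its topmost letter, and $\circ$ has a
label of its own. The label determines the state. Let $p(v)$ be the parent
of $v$ and $c(v)$ its last ancestor of smaller width, with
$p(\circ)=c(\circ)=\circ$. For $v\neq\circ$, the stack of $c(v)$ is that of
$v$ without its topmost letter. We have
\begin{equation}\label{eq:atoms}
\begin{aligned}
  x\trans{\delta}y&\quad\text{iff}\quad
    y\text{ ends with $\delta$ and }x=p(y),\\
  x\jump y&\quad\text{iff}\quad
    y\text{ ends with a return and }x=c(p(y)).
\end{aligned}
\end{equation}

\begin{definition}
For a tuple $\bar x$, let $A_l(\bar x)$ be the set of all $t(x_i)$, where
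$t$ is a composition of at most $l$ functions from $\{p,c\}$. We write
$\bar x\sim_l\bar x'$ if $t(x_i)\mapsto t(x_i')$ is a well-defined,
label-preserving bijection from $A_l(\bar x)$ to $A_l(\bar x')$.
\end{definition}

\begin{lemma}\label{lem:triangle}
If $a,z\in A_l(y)$ and $a\preceq z$, then $a\in A_{2l}(z)$.
\end{lemma}

\begin{proof}
Let $y=v_0,\dots,v_e=a$ be a path of $e\leq l$ applications of $p$ and $c$,
and let $i$ be least with $v_i\preceq z$. If $v_i=z$, we are done. Otherwise
$v_i\prec z\prec v_{i-1}$, so $v_i=c(v_{i-1})$ and all nodes after $v_i$ up
to $z$ are wider than $v_i$. Hence $v_i=c^h(z)$ for
$h=|z|-|v_i|\leq l+i$, and $a$ is reached from $z$ in $h+e-i\leq2l$ steps.
\end{proof}

\begin{definition}
A \emph{chain} is a sequence $z_0\prec\dots\prec z_m$ such that, for all
$j\geq1$, we have $|z_j|>|z_0|$ and $z_{j-1}=g_j(z_j)$ for some
$g_j\in\{p,c\}$. We take $g_j=p$ whenever possible. A \emph{copy} of the
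chain is a sequence $z_0',\dots,z_m'$ with the same labels and with
$z_{j-1}'=g_j(z_j')$ for all $j\geq1$.
\end{definition}

\begin{lemma}\label{lem:chain}
\leavevmode
\begin{enumerate}
\item[(a)] For all $y$ and $l$ there is a chain $Z\supseteq A_l(y)$ each of
  whose members is reached from $y$ by at most $3l$ applications of $p$ and
  $c$ without leaving $Z$.
\item[(b)] Every chain contains $c(z_j)$ for all $j\geq1$. If $g(z_j)=z_i$
  with $g\in\{p,c\}$, then $g(z_j')=z_i'$ in every copy.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z_0:=c^l(y)$. Every $v$ with $z_0\prec v\preceq y$ is wider than
$z_0$, so $p(v),c(v)\succeq z_0$. Unless $z_0=\circ$, it takes at least
$|y|-|z_0|=l$ steps to get from $y$ to $z_0$. Thus all of $A_l(y)$ lies
between $z_0$ and $y$. Form $Z$ from $A_l(y)$ by applying $c$ to each member
until $z_0$ is reached, which takes at most $2l$ steps.

Let $a\prec b$ be consecutive in $Z$. Then $c(b)\in Z$, so $c(b)\preceq a$.
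Moreover $a=g(b')$ for some $g\in\{p,c\}$ and some $b'\in Z$ with
$b'\succeq b$. If $g=p$, then $b'=b$. If $g=c$, then $|a|<|b|$, whence
$a=c(b)$.

(b) Nodes strictly between $z_{h-1}$ and $z_h$ are at least as wide as
$z_h$. So for $j\geq1$, the node $c(z_j)$ is the last of
$z_0,\dots,z_{j-1}$ that is narrower than $z_j$. The difference
$|z_h|-|z_{h-1}|$ is determined by $g_h$ and the label of $z_h$. Therefore
the same rule applies in a copy and selects the same index. If $j\geq1$ and
$p(z_j)=z_i$, then $i=j-1$ and $g_j=p$. Finally, $g(z_0)=z_i$ forces
$z_0=z_i=\circ=z_0'$.
\end{proof}

The next lemma lets us build short copies one node at a time.

\begin{lemma}\label{lem:step}
There is a number $M=2^{\mathrm{poly}(|\cN|)}$ with the following property.
Let $z_0,\dots,z_j$ be a chain and $z_0',\dots,z_{j-1}'$ a copy of
$z_0,\dots,z_{j-1}$. Let $S$ be the set of nodes $v$ that have the label of
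$z_j$ and, if $j\geq1$, satisfy $g_j(v)=z_{j-1}$. Define $S'$ likewise from
$z_{j-1}'$. If $S$ has at least $K$ elements, then $S'$ has $K$ elements of
length at most $\len(z_{j-1}')+KM$, where $\len(z_{-1}'):=0$.
\end{lemma}

\begin{proof}
If $j=0$, let $L:=S=S'$. For $j\geq1$ we find a set $L$ of transition words
with $S=z_{j-1}L$ and $S'=z_{j-1}'L$. If $g_j=c$, then $L$ consists of the
runs from $z_{j-1}$ that push a letter, never remove it, and end with just
this letter added and with the required label. This set depends only on the
labels of $z_{j-1}$ and $z_j$. If $g_j=p$, let $L:=\{\delta\}$, where
$z_j=z_{j-1}\delta$. The transition $\delta$ also applies to $z_{j-1}'$,
since $\pop_1$ is defined exactly when the topmost letter is not $\bot$. If
$\delta$ is a return, then $j\geq2$, and $\delta$ exposes the topmost
letters of $c(z_{j-1})$ and $c(z_{j-1}')$, respectively. These agree by
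Lemma~\ref{lem:chain}(b).

In each case $L$ is accepted by a pushdown automaton of size polynomial in
$|\cN|$. So the pumping lemma for context-free languages \cite{BPS61} holds
for $L$ with a constant $M_0=2^{\mathrm{poly}(|\cN|)}$. If $L$ is finite,
all its words are shorter than $M_0$. Otherwise $L$ has a word of length
between $M_0$ and $2M_0$, and pumping it yields $K$ words of length at most
$(K+1)M_0$. Take $M:=2M_0$.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $l\geq1$, let $\bar x\sim_{8l}\bar x'$ be $k$-tuples, and let all
members of $\bar x'$ have length at most $C$. For every $y$ there is a $y'$
with
\[
  \bar xy\sim_l\bar x'y'\quad\text{and}\quad
  \len(y')\leq C+(k+1)\,2^{10l+2}M.
\]
\end{proposition}

\begin{proof}
Let $f$ be the bijection witnessing $\bar x\sim_{8l}\bar x'$. It maps
$B:=A_{7l}(\bar x)$ onto $B':=A_{7l}(\bar x')$ and commutes with $p$ and $c$
on $B$. Let $z_0,\dots,z_m=y$ be the chain from Lemma~\ref{lem:chain}(a).
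Let $i$ be least with $z_i\notin B$, or $i:=m+1$ if there is no such index.

We construct a copy of the chain, beginning with $z_j':=f(z_j)$ for $j<i$.
If $i\leq m$, consider the sets $S,S'$ of Lemma~\ref{lem:step} for $j=i$.
The map $f$ sends $S\cap B$ onto $S'\cap B'$, and $z_i\in S\setminus B$. So
the lemma with $K=|S\cap B|+1$ provides a node $z_i'\in S'\setminus B'$. We
complete the copy by using the lemma with $K=1$, and set $y':=z_m'$. The
length bound follows from $m+1\leq2^{3l+1}$ and
$|B|+1\leq(k+1)2^{7l+1}$.

By Lemma~\ref{lem:chain}, the map $z_j\mapsto z_j'$ restricts to a witness
of $y\sim_ly'$, and all $z_j'$ lie in $A_{3l}(y')$. It remains to check that
$z_j=v$ if and only if $z_j'=f(v)$, for all $v\in A_l(\bar x)$. For $j<i$
this holds because $f$ is injective. For $j\geq i$,
Lemma~\ref{lem:triangle} gives $z_i\in A_{6l}(z_j)$ and
$z_i'\in A_{6l}(z_j')$. So both equations fail, as they would imply
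$z_i\in B$ and $z_i'\in B'$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\varphi$ be a sentence of quantifier rank $\rho$ in negation normal
form, and set $l_k:=2\cdot8^{\rho-k}$. Then $k$-tuples
$\bar x\sim_{l_k}\bar x'$ of $\fN$ satisfy the same formulas of rank at most
$\rho-k$. This follows by downward induction on $k$, using \eqref{eq:atoms}
for atomic formulas and Proposition~\ref{prop:extend} for quantifiers. The
labels ensure that $y'\neq\circ$ whenever $y\neq\circ$.

Now apply Proposition~\ref{prop:extend} with $\bar x'=\bar x$, and let
$b:=(\rho+1)2^{10l_0+2}M$. It shows that the truth of $\varphi$ is unchanged
if each quantifier at nesting depth $k$, for $1\leq k\leq\rho$, ranges only
over runs of length at most $kb$. An alternating machine guesses these runs,
existentially or universally, and evaluates atomic formulas by simulating
$\cN$. It makes at most $|\varphi|$ alternations. Its running time is
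polynomial in the input size and in
$b=2^{2^{O(\rho+1)}}\cdot2^{\mathrm{poly}(|\cN|)}$. The space bound follows
because alternating time $T$ can be simulated in space polynomial in $T$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that first-order model checking is decidable on the whole
hierarchy of nested pushdown trees. The proof uses just two features of
these structures: the jump edges are determined by the stack widths, and a
pushdown system can follow its width through a bounded range. It does not
settle whether the problem is elementary on any fixed level $n\geq2$. Nor
does it cover the variants proposed in \cite{Kartzow12} that have jump edges
for pushes of all levels, since \eqref{eq:jump} fails for those edges.

\end{document}
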